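# Exact tails of the displacement of a stochastic particle in a periodic potential, in all damping regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle that moves in a periodic potential and collides with a heat bath at random times, as in the Il'in–Khasminskii model. We determine the long-time tail probability of its displacement with vanishing relative error, from the centre of the distribution to distances of order $t^{3/2}$. The result holds at every damping, temperature and mass ratio, and in any dimension. The tail is the sum of a corrected Gaussian and an explicit term due to one fast flight. The second term takes over abruptly, so that the time needed to recover Gaussian statistics at distance $x$ grows as $x^{4/3}$. Its amplitude is an Euler product, fixed by the mass ratio, times a partition function of the potential averaged along the direction of observation. In two or more dimensions this amplitude jumps along the channels of the lattice, even when diffusion is isotropic.

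## I. Introduction

A thermal particle in a periodic landscape is the basic picture behind surface diffusion, ionic conduction and the transport of cold atoms in optical lattices. The centre of its displacement distribution, the Van Hove distribution, eventually becomes Gaussian. The tails, however, can remain non-Gaussian long after the mean square displacement has become linear in time [1]. One would like to know when the Gaussian becomes correct at a given distance, and what replaces it before then.

Piscitelli and Pica Ciamarra [2] addressed this problem in the Il'in–Khasminskii (IK) model [3], in one dimension and for equal tracer and bath masses. In the underdamped regime they approximated the motion by a random walk with exponentially distributed jumps. They concluded that the non-Gaussian parameter decays as $1/(\Gamma t)$, where $\Gamma$ is the escape rate from a well. They left unequal masses for future work. Recent moment methods give the diffusion constant and low-order cumulants of the equal-mass model [4], but not its tails.

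Tails are better understood without a potential. The closest work is that of Mori, Gradenigo and Majumdar [5], following Ref. [6]. For a free particle whose velocity is fully resampled at each collision, they found a first-order transition at distances of order $t^{3/4}$, beyond which one flight dominates and the tail decays as $\exp(-\frac32x^{2/3})$. The scale $t^{3/2}$ was analysed in Ref. [7]. The underlying theory, begun by Nagaev [8] and developed in Refs. [9], concerns sums of independent variables. It does not apply directly here, because both the potential and unequal masses correlate successive flights.

In this paper we obtain the tail, including its prefactor, for an arbitrary smooth periodic potential and an arbitrary mass ratio. The exponents, and the rate function once $D$ is given, turn out to be those of Ref. [5]. The new results are their validity in all damping regimes, the exact amplitude, and its discontinuous dependence on direction.

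Section II defines the model. Section III states and proves the main result. Section IV describes the crossover between its two terms, and Sec. V its consequences for the non-Gaussian dynamics. Three lemmas are proved in the appendices.

## II. Models

A tracer of mass $M$ follows Newton's law in a periodic potential $V(q)$, $q\in\mathbb R^d$. At the times of a Poisson process of rate $1/t_c$, its velocity changes as

$$v\to\alpha v+\sqrt{(1-\alpha^2)T/M}\;\zeta,\qquad -1<\alpha<1, \tag{1}$$

where $\zeta$ is a standard Gaussian vector. For $d=1$ this is an elastic collision with a bath particle of mass $m$, and $\alpha=(M-m)/(M+m)$. In general it is the Keilson–Storer rule [10]. The motion between two collisions is called a flight. Reference [2] treats $\alpha=0$.

We set $M=T=t_c=1$, so that the unit of length is $\ell_c=t_c\sqrt{T/M}$. Damping and temperature are then absorbed in the period and height of $V$, which are arbitrary. We take $V\ge0$, of class $C^2$ for $d=1$ and $C^\infty$ for $d\ge2$. This includes the potential of Ref. [2].

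We observe the motion along a unit vector $e$ and write

$$p=e\cdot v,\qquad w=v-pe,\qquad X_t=\int_0^tp\,ds,\qquad u=\sqrt{|v|^2+2V}.$$

The quantity $u$ is constant during a flight, and we call it the speed of the flight. Its maximum up to time $t$ is $u^*_t$. The state $z=(q,v)$, with $q$ taken modulo the lattice, starts from the equilibrium measure $\mu(dz)=Z^{-1}e^{-u^2/2}dz$.

We assume that $|e\cdot n|\ge c|n|^{-n_0}$ for some $c,n_0>0$ and all reciprocal lattice vectors $n$ with $e\cdot n\ne0$. This holds for $d=1$, for all lattice directions, and for almost every direction. We write $V_e$ for the average of $V$ along lines parallel to $e$, which retains the Fourier modes with $e\cdot n=0$. Brackets $\langle\cdot\rangle$ denote the average over a unit cell.

The generator is $\mathcal L=\mathcal L_0+K-1$, where $\mathcal L_0$ generates the Newtonian flow $\Phi_\tau$ and $K$ averages over a collision. Starting from $\psi_0=1$, define

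$$\lambda_j=\mu(p\psi_{j-1}),\qquad -\mathcal L\psi_j=p\psi_{j-1}-\sum_{i=1}^j\lambda_i\psi_{j-i},\qquad \mu(\psi_j)=0. \tag{2}$$

Then $D=\lambda_2$ is the diffusion constant along $e$, and $B=\lambda_4$ is the Burnett coefficient. Appendix A shows that these equations are solvable, that $D>0$, and that $\lambda_1=\lambda_3=0$. We put $\Lambda(\kappa)=D\kappa^2+B\kappa^4$.

## III. Tail of the Van Hove distribution

### A. Overview

Let $x_c=2(2Dt)^{3/4}$. For $x\le1.1x_c$ define

$$G=\frac12\,\mathrm{erfc}\!\left(\frac{x}{\sqrt{4Dt}}\right)\exp\!\left(\frac{Bx^4}{16D^4t^3}\right). \tag{3}$$

For $x\ge0.9x_c$, let $b$ be the largest root of $x=b^3+2Dt/b$, and define

$$J=\mathcal A\,\frac{t-b^2}{\sqrt{3-2Dt/b^4}}\exp\!\left(-\frac32b^2-\frac{Dt}{b^2}+\frac{Bt}{b^4}-D\right), \tag{4}$$

$$\mathcal A=\frac{\langle e^{-V_e}\rangle}{\langle e^{-V}\rangle}\prod_{j\ge1}\frac1{(1-\alpha^j)^2}. \tag{5}$$

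Outside these ranges we set $G$ and $J$ to zero.

**Theorem.** *For every $\epsilon\in(0,1)$, as $t\to\infty$,*

$$\Pr(X_t>x)=(G+J)\,[1+o(1)]\qquad\text{uniformly for }0\le x\le(1-\epsilon)t^{3/2}. \tag{6}$$

The term $G$ comes from trajectories in which all flights are slow. The term $J$ comes from trajectories with one flight of speed close to $b$ and duration close to $b^2$.

### B. Theoretical approach

We classify trajectories by their fastest flight. Below, $c$ and $C$ are positive constants independent of $x$ and $t$.

In equilibrium, the expected number of flights that start at time $s$ in state $z$ and last a time $\tau$ is

$$\mu(dz)\,ds\,e^{-\tau}d\tau. \tag{7}$$

Given such a flight, its past and future are independent. The future starts with a collision applied to $\Phi_\tau z$. By detailed balance, the time-reversed past is a copy of the process that starts with a collision applied to $(q,-v)$. For the first and last flights in $[0,t]$, the integration over $s$ is absent, and so is the past or the future.

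The generating function of $X_t$ diverges at every nonzero real argument. We therefore kill trajectories whose speed exceeds a cutoff $a$, and define

$$\mathcal M_s(z)=\mathbb E_z\big[e^{\kappa X_s};\,u^*_s\le a\big],\qquad \phi(y)=\prod_{j\ge0}\frac1{1-\alpha^jy}.$$

**Lemma 1.** *Fix $\theta<1$ and $C_0$. Let $a\to\infty$ with $|\mathrm{Re}\,\kappa|\le\theta/a$, $|\kappa|\le C_0/a$, $s\le C_0a^4$ and $u(z)\le a$. Then, uniformly,*

$$|\mathcal M_s(z)|\le Ce^{Ds(\mathrm{Re}\,\kappa)^2}, \tag{8}$$

$$\mathcal M_s(z)=e^{s\Lambda(\kappa)}[\phi(\kappa p)+o(1)]\qquad\text{if }s\ge a. \tag{9}$$

The second lemma converts this into probabilities. Assume $ct^{1/4}\le a\le C\sqrt t$ and $ct^{-1/2}\le k\le\theta/a$. Let $Y$ be the total displacement of one or two independent trajectories, killed at $a$, of total duration $t'\in[ct,t]$. Each may run forwards or backwards in time. A prime on $\Pr$ or $\mathbb E$ restricts to survival. Put

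$$I(y)=e^{ky-t'\Lambda(k)}\Pr{}'(Y>y),\qquad \bar y=t'\Lambda'(k),\qquad \sigma=k\sqrt t,\qquad g(y)=e^{-y}\mathbf 1_{y>0}.$$

**Lemma 2.** *Uniformly in $y$ and in the initial states,*

$$I(y)\le C\sigma^{-1}e^{-ck|y-\bar y|/\sigma}. \tag{10}$$

*Suppose further that, for a constant $\rho>0$ and a fixed random variable $W$,*

$$\mathbb E'e^{\kappa Y}=e^{t'\Lambda(\kappa)}[\rho\,\mathbb Ee^{i\eta W}+o(1)],\qquad\kappa=k(1+i\eta), \tag{11}$$

*uniformly for bounded real $\eta$. Then, with $N$ an independent centred Gaussian of variance $2Dk^2t'$,*

$$I(y)=\rho\,\mathbb E\,g\big(W+N+k(\bar y-y)\big)+o(1/\sigma). \tag{12}$$

Since $N$ has width of order $\sigma$, the error in Eq. (12) absorbs any shift of the argument by $o(\sigma)$. It also absorbs a change of the variance by a factor $1+o(1)$.

The third lemma concerns the fast flight itself. Define

$$h=u(u-p)\ge0,\qquad h_e=\tfrac12|w|^2+V_e(q),\qquad\Omega_R=\{|u-b|\le R,\ h\le R\}.$$

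Here $h$ measures the lag behind a free flight of the same energy, and $h_e$ is the transverse energy.

**Lemma 3.** *Fix $R$ and let $b\to\infty$. For $z\in\Omega_R$ and $|\tau|\le2b^2$,*

$$h_e(\Phi_\tau z)=h_e(z)+O(1/b),\qquad\int_0^\tau h(\Phi_sz)\,ds=\tau h_e(z)+O(b). \tag{13}$$

*If $R$ is large enough, then $\Phi_\tau\Omega_{R/2}\subset\Omega_R$.*

### C. Slow trajectories

Let $a_0=(2Dt)^{1/4}/5$. We show that

$$\Pr(X_t>x,\,u^*_t\le a_0)=G\,[1+o(1)]\qquad\text{for }0\le x\le1.1x_c. \tag{14}$$

For $x\le\sqrt t$ this is the central limit theorem, which follows from Eq. (9) with imaginary $\kappa$ of order $t^{-1/2}$.

For larger $x$ take $k=x/(2Dt)$, so that $ka_0\le0.44$. Averaging Eq. (9) over $\mu$ gives Eq. (11) with $\rho=1$ and $W=0$. Moreover $k(\bar y-x)=4Btk^4=o(\sigma)$. Hence

$$I(x)=\mathbb Eg(N)+o(1/\sigma)=\tfrac12e^{Dk^2t}\,\mathrm{erfc}(k\sqrt{Dt})\,[1+o(1)].$$

Multiplying by $e^{t\Lambda(k)-kx}$ gives Eq. (14).

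### D. Speed of the fastest flight

Let $a\ge a_0$ and $0\le k\le\theta/a$. Mark the start of the fastest flight, and apply Eq. (8) before and after that time. By Markov's inequality,

$$\Pr(X_t>x,\ a-1<u^*_t\le a)\le C(1+t)\,\mu(u>a-1)\,e^{Dk^2t-kx}. \tag{15}$$

Define

$$F(a)=\frac{a^2}2+\max_{0\le k\le1/a}(kx-Dk^2t).$$

Choose $k$ equal to $\theta$ times the maximizer. By concavity, the right side of Eq. (15) is at most $e^{-\theta F(a)+O(a)}$. Since $F\ge a^2/2$ and $\theta<1$ is arbitrary, the term $O(a)$ can be dropped for large $t$. The same inequality controls the sum over $a=a_0+1,a_0+2,\dots$

Now rescale as $a=(2Dt)^{1/4}\hat a$, $x=(2Dt)^{3/4}\xi$ and $F=\sqrt{2Dt}\,\hat F$. Then $\hat F=(\hat a^2+\xi^2)/2$ for $\hat a\le1/\xi$. For larger $\hat a$,

$$\hat F=\frac{\hat a^2}2+\frac\xi{\hat a}-\frac1{2\hat a^2}=\frac{\xi^2}2+\frac12\Big(\hat a+\frac1{\hat a}-\xi\Big)\Big(\hat a-\frac1{\hat a}+\xi\Big). \tag{16}$$

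*Case $\xi<1.8$.* Since $\hat a+1/\hat a\ge2$, we have $\hat F\ge\xi^2/2+c$ for $\hat a\ge1/5$. Trajectories with $u^*_t>a_0$ therefore contribute $o(G)$, and the theorem holds in this range.

*Case $\xi\ge1.8$.* In Eq. (16), $\hat F'=\hat a^{-3}(\hat a^4-\xi\hat a+1)$, which has two positive zeros because $\xi>4\cdot3^{-3/4}\simeq1.755$. Thus $\hat F$ has exactly two local minima, at $0$ and at $\beta=b/(2Dt)^{1/4}$. At the second,

$$F(b)=\tfrac32b^2+Dt/b^2,\qquad F''(b)=3-2Dt/b^4\ge c.$$

By Eq. (16), $\beta$ is the lower minimum exactly when $\xi>2$. Hence $\ln(G+J)=-\min F+O(\ln t)$.

Fix a small $\delta>0$. For $\hat a\ge1/5$ and $|\hat a-\beta|\ge\delta\beta/2$, we have $\hat F\ge(1+c)\min\hat F$. For bounded $\xi$ this follows by compactness. For $\xi\to\infty$ it follows from $\hat F(\beta y)/\beta^2\to y^2/2+1/y$ and $\hat F(1/5)\ge c\xi\gg\beta^2$. So trajectories with $u^*_t>a_0$ and $|u^*_t-b|>\delta b$ contribute $o(G+J)$.

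For $\xi>2.2$ the slow trajectories are negligible too. Equation (8) with $k=2.2(2Dt)^{-1/4}$ bounds their contribution by $C\exp(-1.1\xi\sqrt{2Dt})$, whereas $\hat F(\beta)\le\hat F(1)=\xi$.

It remains to treat $|u^*_t-b|\le\delta b$. From now on the cutoff is $a=(1+|\alpha|)b/2$, and $\delta$ is small enough that $a<(1-\delta)b$. For small $\delta$, a collision from speed at most $(1+\delta)b$ reaches a speed above $a$ with probability at most $e^{-c_0b^2}$. The constant $c_0>0$ does not depend on $\delta$.

Suppose that a second flight has speed above $a$. Mark the fastest flight, and also the collision that leads into the second one, in the future or in the reversed past. Apply Eq. (8) to the three resulting intervals, with cutoff $(1+\delta)b$ and $k=(1-\delta)/[(1+\delta)b]$. This bounds the contribution by

$$\exp[-F(b)-c_0b^2+O(\delta)b^2],$$

which is $o(J)$ for small $\delta$.

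### E. Contribution of a single fast flight

We are left with one flight having $|u-b|\le\delta b$, whose past and future are killed at $a$. We must show that its contribution is $J[1+o(1)]$.

Since $b^2\le x^{2/3}\le(1-2\epsilon/3)t$, durations $\tau>(1-\epsilon/3)t$ contribute at most

$$C(1+t)\,e^{-(1-\epsilon/3)t}\,\mu\big(u\ge(1-\delta)b\big)=o(J)$$

if $\delta<\epsilon/6$. For all other durations, Lemma 2 applies with $t'=t-\tau$.

For each $u$, choose $k$ near $1/u$ such that $ku=1+\Lambda(k)$. Then $k=u^{-1}+Du^{-3}+O(u^{-5})$. Let $\ell$ be the displacement during the flight, and set

$$\Delta=k(u\tau-\ell)=\frac ku\int_0^\tau h(\Phi_sz)\,ds\ \ge0.$$

The definition of $I$ gives the identity

$$e^{-u^2/2-\tau}\Pr{}'(Y>x-\ell)=e^{\mathcal E(u)-\Delta}\,I(x-\ell), \tag{17}$$

where

$$\mathcal E(u)=-\frac{u^2}2+t\Lambda(k)-kx=-F(u)+\frac{Bt}{u^4}-D\Big(\frac x{u^3}-\frac{2Dt}{u^4}\Big)+o(1). \tag{18}$$

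The argument that enters Lemma 2 is

$$k(\bar y-x+\ell)=[1+o(1)](\tau-\tau_0)-\Delta,\qquad\tau_0=\frac{x-t\Lambda'(k)}{u-\Lambda'(k)}=b^2+O(1+b|u-b|).$$

Note that $c\le\sigma\le Cb$. For small $\delta$, $F''\ge c$ on the whole range of $u$. By Eq. (10), the weight (17) is therefore at most

$$C\sigma^{-1}\exp\big[-F(b)-c(u-b)^2-\Delta/2-c|\tau-\tau_0|/\sigma\big]. \tag{19}$$

**Localization.** Durations $\tau<b^2/2$ carry a factor $e^{-cb}$ in Eq. (19) and are negligible. For longer durations $\Delta\ge c\bar h$, where $\bar h$ is the average of $h(\Phi_sz)$ over $0\le s\le b^2/2$. Integrating over $\tau$ and the starting time, the states outside $\Omega_R$ contribute at most $Cte^{-F(b)}$ times

$$\int_{\Omega_R^c}e^{-c(u-b)^2-c\bar h}\,dz\le\int_{\Omega_{R/2}^c}e^{-c(u-b)^2-ch}\,dz. \tag{20}$$

This inequality uses Jensen's inequality in time, Liouville's theorem and Lemma 3. Since $|w|^2\le2h$ and $|p-b|\le|u-b|+h$, the last integral tends to zero as $R\to\infty$, uniformly in $b$.

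By Eq. (19) we may also restrict to $|\tau-\tau_0|\le R'\sigma$, with a relative error that vanishes as $R'\to\infty$. The first and last flights obey the same bounds without the factor $t$, so they are negligible.

**Evaluation.** Fix $R$ and $R'$. In the remaining region $\tau=b^2[1+o(1)]$, so Lemma 3 gives $\Delta=h_e(z)+o(1)$. The starting time ranges over an interval of length $(t-b^2)[1+o(1)]$. Outside a subset of length $O(\sqrt t)$, both the past and the future last longer than $a$.

The future starts with $kp=\alpha+o(1)$ in probability, so Eq. (9) supplies a factor $\phi(\alpha(1+i\eta))$. In the reversed past both $\kappa$ and $p$ change sign, and the factor is the same. Now

$$\phi\big(\alpha(1+i\eta)\big)^2=\rho\prod_{j\ge1}\Big(1-\frac{i\eta\,\alpha^j}{1-\alpha^j}\Big)^{-2},\qquad\rho=\prod_{j\ge1}(1-\alpha^j)^{-2}.$$

The product containing $\eta$ is the characteristic function of a convergent sum $W$ of multiples of independent exponential variables. Thus Eq. (11) holds, and

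$$I(x-\ell)=\rho\,\mathbb Eg(W+N+\tau-\tau_0-h_e)+o(1/\sigma),$$

where the variance of $N$ may be taken independent of $\tau$. Since $\int g=1$, the integral over $\tau$ tends to $\rho$ when first $t$ and then $R'$ tend to infinity.

On $\Omega_R$ we have $u=p+o(1)$, and Eq. (18) becomes

$$\mathcal E=-F(b)-\tfrac12F''(b)(p-b)^2+Bt/b^4-D+o(1).$$

As $R\to\infty$, the remaining integral over $z$ tends to

$$\frac1Z\int e^{-F''(b)(p-b)^2/2-|w|^2/2-V_e(q)}\,dq\,dp\,dw=\frac1{\sqrt{F''(b)}}\,\frac{\langle e^{-V_e}\rangle}{\langle e^{-V}\rangle}.$$

Collecting the factors gives $J$, which completes the proof of the theorem. ∎

## IV. The diffusive to single-flight crossover

By the proof, $J/(G+J)$ is asymptotically the probability that a trajectory with $X_t>x$ contains the fast flight. Put $b_c=(2Dt)^{1/4}$ and $x=x_c+b_cy$, with $y=o(b_c)$. Expanding Eqs. (3) and (4),

$$\frac JG=2\sqrt\pi\,\mathcal A\,t\,b_c\,e^{-D-15B/(2D)}\,e^{y}\,[1+o(1)]. \tag{21}$$

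The crossover is therefore a logistic step of width $b_c$, centred at a distance $b_c[\frac54\ln t+O(1)]$ below $x_c$. At the step the flight has length $b_c^3=x_c/2$, the same fraction as for the free particle [5].

For $x/x_c\to0$, the ratio of the tail to the Gaussian tail tends to one. For any fixed $x/x_c<1$ it tends to the finite value $\exp[8B(x/x_c)^4/D]$, and for any fixed $x/x_c>1$ it is exponentially large in $\sqrt t$. In physical units, Gaussian statistics are thus recovered at a large distance $x$ after the time

$$t_G(x)=\frac1{2D}\left(\frac{x\sqrt{\ell_c}}2\right)^{4/3}. \tag{22}$$

This law holds on both sides of the overdamped to underdamped crossover identified in Ref. [2]. At low temperature, $1/D$ supplies the Arrhenius factor found there. The factor $x^{4/3}$ shows that no single recovery time describes the whole distribution.

## V. Brownian non-Gaussian dynamics

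### A. Non-Gaussian parameter

Take $a=t^{1/4}$ in Lemma 1. On the complex disc $|\kappa|\le1/(2a)$ we have $\ln\mu(\mathcal M_t)=t\Lambda(\kappa)+o(1)$. By Cauchy's estimates, the surviving trajectories have variance $2Dt+o(\sqrt t)$ and fourth cumulant $24Bt+o(t)$.

Removing the cutoff changes these values by $o(1)$, because $\Pr(u^*_t>a)$ decays faster than any power and $\mathbb EX_t^8\le Ct^8$. Hence

$$\mathrm{ngp}(t)=\frac{\mathbb EX_t^4}{3(\mathbb EX_t^2)^2}-1=\frac{2B}{D^2t}+o(1/t). \tag{23}$$

This is the expected Burnett law, now valid at every damping and mass ratio. The exponents $-0.83$ and $-0.87$ fitted in Ref. [2] can therefore only be transient.

### B. Comparison with the Brownian model

For Langevin dynamics with friction $\gamma$, the generator is $\mathcal L_0+\gamma(\nabla_v^2-v\cdot\nabla_v)$. For real $f$ normalized in $L^2(\mu)$, Gaussian integration by parts gives

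$$k\mu(pf^2)-\gamma\|\nabla_vf\|^2\le2k\|\nabla_vf\|-\gamma\|\nabla_vf\|^2\le k^2/\gamma.$$

The Feynman–Kac formula then gives $\mathbb Ee^{kX_t}\le e^{k^2t/\gamma}$, and so $\Pr(X_t>x)\le e^{-\gamma x^2/4t}$.

For $x\gg t^{3/4}$, Eq. (6) gives instead $\ln\Pr(X_t>x)\simeq-\frac32x^{2/3}$. The two models, which Ref. [2] found hard to distinguish numerically outside the underdamped regime, thus have different far tails at every damping. This remains true for a very heavy tracer. In fact the Euler product in Eq. (5) grows as $\exp\{[\pi^2/3+o(1)]/(1-\alpha)\}$ when $\alpha\to1$.

### C. Channeling

By Jensen's inequality, $\langle e^{-V_e}\rangle\ge e^{-\langle V\rangle}$, with equality exactly when $V_e$ is constant. Equality holds for $d=1$ and for almost every direction. The amplitude is strictly larger whenever $e$ is orthogonal to a nonzero wave vector present in $V$. The function $V_e$ is Lindhard's continuum potential from the theory of ion channeling [11], and here it governs an equilibrium fluctuation.

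As an example, take $V=U_0(2+\cos nq_1+\cos nq_2)$. By symmetry $D$ is isotropic, and so is the Gaussian centre. The ratio of averages in Eq. (5) is $1/I_0(U_0)$ along the axes and $1/I_0(U_0)^2$ in all other allowed directions, where $I_0$ is the modified Bessel function. For $t^{3/4}\ll x\le(1-\epsilon)t^{3/2}$, the tail along an axis therefore exceeds the others by the factor $I_0(U_0)$. This factor is exponentially large at low temperature.

In two dimensions we can also resolve the jump. Let $e_0$ be a lattice direction, and let $e$ make an angle $[\vartheta+o(1)]/b$ with it. Lemmas 1 and 2 and Sec. III D are uniform in $e$.

Measure $w$ perpendicular to $e_0$. On $\Omega_R$ we then have $h=(w-\vartheta)^2/2+V+o(1)$. Lemma 3, applied to $e_0$, shows that $h_{e_0}$ is conserved up to $O(1/b)$, so the localization (20) still holds. There are two kinds of flight:

- If $h_{e_0}<\max V_{e_0}$, the flight stays in its channel, and its mean transverse velocity is $\bar w=0$.
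- If $h_{e_0}>\max V_{e_0}$, then $w=\pm\sqrt{2(h_{e_0}-V_{e_0})}+o(1)$ keeps its sign, and $\bar w=\pm\langle[2(h_{e_0}-V_{e_0})]^{-1/2}\rangle^{-1}$.

Hence $\Delta\to h_{e_0}-\vartheta\bar w+\vartheta^2/2$ almost everywhere. By dominated convergence, the theorem holds with

$$\langle e^{-V_e}\rangle\quad\text{replaced by}\quad e^{-\vartheta^2/2}\left\langle\int\frac{dw}{\sqrt{2\pi}}\,e^{-h_{e_0}+\vartheta\bar w}\right\rangle. \tag{24}$$

Each channel thus produces a ridge of angular width of order $1/b$, the ratio of the thermal speed to the speed of the flight.

## VI. Discussion

Equation (6) describes the long-time tail of the IK model in all damping regimes through three numbers. Two of them, $D$ and $B$, solve the cell problems (2). The third, $\mathcal A$, is explicit and independent of the damping. Its Euler product is the weight of the accelerating and decelerating flights that surround the fast one. Its partition function is the weight of the channel in which that flight travels.

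The limit $t\to\infty$ is taken at fixed parameters. We claim no uniformity as $T\to0$ or $\alpha\to1$, and the result does not describe the early window $\Gamma t\lesssim1$. We have also not treated $x\ge t^{3/2}$, where one flight fills almost the whole observation time, or directions that violate the arithmetic condition of Sec. II.

## Appendix A: Proof of Lemma 1

We use the spectral method for Markov processes [12]. The tilt is not small at speeds of order $a$, which is why the function $\phi$ appears. Let $\|f\|_r=\sup|f|/(1+u)^r$ for $r>0$, and regard $\mu$ as the projector $f\mapsto\mu(f)$.

**Mixing.** After a collision the speed satisfies $u'\le|\alpha|u+|\zeta|+C$. Hence $\mathcal L(1+u)^r\le-c(1+u)^r+C$.

Next, start from a set of bounded speed and consider paths with exactly two collisions in $[0,2]$, a short time apart. Since $\nabla^2V$ is bounded, the map from the velocity after the first collision to the position at the second is a diffeomorphism, close to a multiple of the identity. That position therefore has a density bounded below on the cell. After the second collision the state has a density bounded below on a set $\{u\le R_1\}$, and the flow preserves this bound.

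Under these drift and minorization conditions, Harris' theorem [13] states that $P_s=e^{s\mathcal L}$ obeys

$$\|P_s-\mu\|_r\le Ce^{-cs}. \tag{A1}$$

Equations (2) are thus solved by $\int_0^\infty P_s\,ds$, and $\|\psi_j\|_j<\infty$.

Also, $D=\mu(\psi_1(1-K)\psi_1)\ge0$. If $D$ vanished, $\psi_1$ would not depend on $v$, and Eq. (2) would give $\nabla\psi_1=-e$. This is impossible for a periodic function.

**Spectral gap.** Let $Q_sf(z)=\mathbb E_z[e^{\kappa X_s}f(z_s);u^*_s\le a]$. Choose $C_1$ such that $e^{-C_1(1-|\alpha|)y}\le1-\theta y$ on $[0,1]$. Put $\mathcal U=(1+u)^re^{C_1u/a}\mathbf 1_{u\le a}$ and $\gamma_0=(1+|\alpha|^r)/2<1$.

For $u\le a$ above a fixed constant, and $a$ large, the bound on $u'$ gives $K\mathcal U\le\gamma_0(1-\theta u/a)\,\mathcal U$. Therefore

$$(\mathcal L+p\,\mathrm{Re}\,\kappa)\,\mathcal U\le-(1-\gamma_0)(1-\theta)\,\mathcal U+C\qquad(u\le a).$$

Since $|Q_s1|\le e^{\theta s}$, it follows that

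$$|Q_sf|\le\|f\|_r\,[Ce^{-cs}(1+u)^r+C(s)], \tag{A2}$$

with $C(s)$ independent of $a$.

Given $\varepsilon>0$, choose $s_0$ large and then $R$ large. On $u>R$, Eq. (A2) gives $|Q_{s_0}f-\mu(f)|\le\varepsilon\|f\|_r(1+u)^r$. On $u\le R$, the difference $Q_{s_0}f-P_{s_0}f$ is $o(\|f\|_r)$ as $a\to\infty$, because $u^*_{s_0}$ has all moments. With Eq. (A1), we obtain $\|Q_{s_0}-\mu\|_r\le\varepsilon$ for large $a$.

For small $\varepsilon$, $Q_{s_0}$ therefore has a simple eigenvalue near one, with a uniformly bounded projector $\Pi$, and $\|Q_{s_0}(1-\Pi)\|_r\le1/2$. By the semigroup property,

$$Q_s=e^{\lambda s}\Pi+O(e^{-cs}) \tag{A3}$$

in the norm $\|\cdot\|_r$. Neither $\lambda$ nor $\Pi$ depends on $r$, since these norms are equivalent on $\{u\le a\}$.

**Approximate eigenfunctions.** Suppose that $f$ vanishes for $u>a$ and that $c\le\|f\|_r\le C$. Suppose also that $(\mathcal L+\kappa p-\nu)f$ has norm at most $\delta$ on $u\le a$, with $\nu$ and $\delta$ small. Duhamel's formula gives $\|Q_sf-e^{\nu s}f\|_r\le C\delta$ for $s\le s_0$. Applying first $1-\Pi$ and then $\Pi$,

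$$\|f-\Pi f\|_r\le C\delta,\qquad|\lambda-\nu|\le C\delta. \tag{A4}$$

First take $f=\mathbf 1_{u\le a}\sum_{j\le4}\kappa^j\psi_j$, $\nu=\sum_{j=1}^4\lambda_j\kappa^j$ and $r=9$. Without the cutoff, Eq. (2) leaves a residual $O(a^{-5}(1+u)^5)$. The cutoff changes $Kf$ by at most

$$CK[(1+u)^4\mathbf 1_{u>a}]\le Ca^{-5}(1+u)^9.$$

Thus $\lambda=\sum_{j=1}^4\lambda_j\kappa^j+O(a^{-5})$.

Next take $f=\mathbf 1_{u\le a}\phi(\kappa p)$, $\nu=0$ and $r=1/2$. Both $\phi$ and $\phi'$ are bounded on the relevant range. On $u\le a$ we therefore have $\mathcal L_0f=O(1/a)$. We also have $Kf=\phi(\alpha\kappa p)+O(1/a)$, because a collision crosses the cutoff with probability $O(e^{-ca^2})$.

The identity $(1-y)\phi(y)=\phi(\alpha y)$ shows that the residual is $O(1/a)$. By Eq. (A4), $\Pi f=f+O(a^{-1/2})$ uniformly on $u\le a$. Furthermore, $\|f-\mathbf 1_{u\le a}\|_{1/2}=O(a^{-1/2})$ and $\Pi$ has rank one. Hence

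$$\Pi\mathbf 1_{u\le a}=[1+O(a^{-1/2})]\,\Pi f=\phi(\kappa p)+O(a^{-1/2})\qquad(u\le a). \tag{A5}$$

**Conclusion.** By time reversal, $\mu(\mathcal M_s)$ is even in $\kappa$. Equations (A3) and (A5) then show that $\lambda$ is even for real $\kappa$. Hence $\lambda_1=\lambda_3=0$ and $\lambda=\Lambda(\kappa)+O(a^{-5})$, which proves Eq. (9).

For real $\kappa$ the eigenfunction (A5) lies between two positive constants, so $\mathcal M_s\le Ce^{\lambda s}$ for all $s$. This gives Eq. (8), and the complex case follows by taking absolute values. ∎

## Appendix B: Proof of Lemma 2

We use the following result of Graham and Vaaler [14]. A function $e^{-cy}\mathbf 1_{y>0}$ lies between two integrable functions with compactly supported Fourier transforms, whose integrals differ by an arbitrarily small amount. We also use the identity

$$I(y)=e^{-t'\Lambda(k)}\,\mathbb E'\big[e^{kY}g(k(Y-y))\big].$$

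Let $k'=k(1+\delta)$ with $\delta=\pm c/\sigma$. Take $c$ so small that $|\delta|\le1/2$ and $k'a$ stays below a constant less than one. Then $g(y)\le e^{\delta y}g_0(y)$, where $g_0$ is a fixed majorant of $e^{-y/2}\mathbf 1_{y>0}$ of the above kind.

Apply Eq. (9) to the longer trajectory and Eq. (8) to the other. For bounded $\eta$ this gives

$$|\mathbb E'e^{(k'+ik\eta)Y}|\le Ce^{t'\Lambda(k')-c\sigma^2\eta^2}.$$

Fourier inversion of $g_0$ yields

$$I(y)\le C\sigma^{-1}\exp\{t'[\Lambda(k')-\Lambda(k)]-\delta ky\}.$$

Since $t'[\Lambda(k')-\Lambda(k)]=\delta k\bar y+O(1)$, a choice of the sign of $\delta$ proves Eq. (10).

For $\kappa=k(1+i\eta)$ and bounded $\eta$,

$$t'[\Lambda(\kappa)-\Lambda(k)]=i\eta k\bar y-Dk^2t'\eta^2[1+O(k^2)].$$

Compare the measure of $kY$, weighted by $e^{kY-t'\Lambda(k)}$, with $\rho$ times the law of $W+N+k\bar y$. By Eq. (11), their Fourier transforms differ by $o(1)e^{-c\sigma^2\eta^2}$ on bounded sets. The two measures therefore give the same integral, up to $o(1/\sigma)$, to all translates of fixed approximants $g_-\le g\le g_+$.

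The second measure has density at most $C/\sigma$. Replacing $g_\pm$ by $g$ thus costs at most $C\sigma^{-1}\int(g_+-g_-)$. This integral is arbitrarily small, which proves Eq. (12). ∎

## Appendix C: Proof of Lemma 3

Put $\tilde p=p-b$. On $\Omega_R$, both $\tilde p$ and $w$ are bounded. On any set where they are bounded,

$$h=\tfrac12|w|^2+V+O(b^{-2})=h_e+(V-V_e)+O(b^{-2}). \tag{C1}$$

The energy is $b^2/2+b\tilde p+H_1$, with $H_1=(\tilde p^2+|w|^2)/2+V$. For $d=1$, $h_e$ is constant, and energy conservation keeps $\tilde p$ bounded.

For $d\ge2$ we use the classical averaging method [15]. Consider polynomials in $(\tilde p,w)$ with smooth periodic coefficients. This class is closed under Poisson brackets. By the arithmetic condition on $e$, the equation $e\cdot\nabla_qS=f-f_e$ is solvable within it.

Apply a formal Lie transform with generator $\sum_{j\ge1}b^{-j}S_j$ to $b\tilde p+H_1$. The term of order $b^{1-j}$ is $e\cdot\nabla_qS_j$ plus a known function, so we can choose $S_j$ to leave only the average of that function. The result is $b\tilde p+H'$, where $H'$ commutes with $\tilde p$ and has leading term $\tilde p^2/2+h_e$.

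Transforming $H'$ back gives a formal first integral. Truncate it as

$$\mathcal I=\tfrac12\tilde p^2+h_e+b^{-1}\mathcal I_1+b^{-2}\mathcal I_2+b^{-3}\mathcal I_3.$$

Its time derivative is $b^{-3}\{\mathcal I_3,H_1\}$, which is $O(b^{-3})$ on bounded sets. Its leading term controls $\tilde p$ and $w$. By continuity these stay bounded for $|\tau|\le2b^2$, and $\tilde p^2/2+h_e$ changes by $O(1/b)$. Energy conservation shows that $\tilde p$ also changes by $O(1/b)$. This proves the first statement in Eq. (13).

Finally, in any dimension let $\chi$ be a periodic solution of $e\cdot\nabla\chi=V-V_e$. Along the flight,

$$\frac{d}{ds}\frac\chi b=V-V_e+O(1/b).$$

Hence $\int_0^\tau(V-V_e)\,ds=O(b)$, and Eq. (C1) gives the second statement. The same equation shows that $h$ changes by at most $2\max|V-V_e|+o(1)$, which gives the inclusion. ∎
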